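\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{p_\mathrm{rad}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Bi}{\mathcal{B}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tS}{\widetilde{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\title{\bf Stability and symmetry breaking of\\ static self-gravitating elastic balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
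\maketitle

\begin{abstract}
\noindent
Static Newtonian elastic balls are studied at finite strain under perturbations with no symmetry. When the shear modulus is small compared to the bulk modulus, linear stability is shown to be decided by the sign of one explicit function of the strain at the surface. Below a mass which does not depend on the shear modulus, the ball is the unique ground state and is nonlinearly stable. For Hadamard materials the ball is unstable once its mean density exceeds $3.383$ times its surface density, and ground states of large mass are not spherically symmetric. For small shear modulus this number is asymptotically sharp, and non-spherical classical solutions bifurcate at infinitely many masses.
\end{abstract}

\section{Introduction and main results}
A homogeneous, self-gravitating hyperelastic body whose natural state is the unit ball $B\subset\R^3$, with unit density, has the energy
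\begin{equation}\label{energy}
E[u]=\int_BW(\nabla u)\,dX+G\,\V[u],\qquad \V[u]=-\frac12\int_B\int_B\frac{dX\,dX'}{|u(X)-u(X')|}.
\end{equation}
Here $u:B\to\R^3$ is the deformation, and the stored energy function $W$ is smooth, isotropic and frame indifferent. The size of the body has been scaled into $G>0$, which for a given material is proportional to (mass)$^{2/3}$. Static configurations solve
\begin{equation}\label{static}
\Div DW(\nabla u)=G\int_B\frac{u(X)-u(X')}{|u(X)-u(X')|^3}\,dX'\ \text{ in }B,\qquad DW(\nabla u)X=0\ \text{ on }\partial B.
\end{equation}

For barotropic fluids three facts are well established. Static bodies are spherically symmetric~\cite{Lic}; non-radial perturbations never cause instability (the Antonov--Lebovitz theorem~\cite{BT}); and balls with adiabatic index above $4/3$ are nonlinearly stable~\cite{Rein}. The stability problem for elastic planets goes back to Jeans~\cite{Jeans} and Love~\cite{Love}, who treated it within linear elasticity. In the nonlinear theory, solutions of~\eqref{static} near the natural state were found by Beig and Schmidt~\cite{BS}, and minimizers of $E$ by Calogero and Leonori~\cite{CL}. Spherically symmetric solutions with large strain were constructed by Alho and Calogero~\cite{AC}, see also~\cite{ACL,Cal}. Their stability has been investigated under radial perturbations~\cite{JKCG,ANPR}, as has that of expanding balls~\cite{JL}, and some non-radial modes of relativistic balls have been computed numerically~\cite{LLAY}. We know of no earlier theorem on the non-radial stability of static balls at finite strain, or on the symmetry of the minimizers. In this paper we show that the three facts above persist for light elastic bodies and fail for heavy ones, however small the shear modulus may be, and we locate the threshold of linear stability.

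Consider a radial deformation $u_*(X)=\psi(z)X/z$, $z=|X|$. Its principal stretches are $\lambda_1=d\psi/dz$ and $\lambda_2=\lambda_3=\psi/z$, and we write $W=\hW(J,A)$, where $J=\lambda_1\lambda_2^2$, $A=\lambda_2^2$. As in~\cite{AC}, let
\[
\delta=J^{-1},\qquad \eta=\lambda_2^{-3},\qquad y=\delta/\eta=\lambda_2/\lambda_1 .
\]
Thus $\delta$ is the density at the radius $r=\psi(z)$ and $\eta$ is the mean density inside that radius. In particular $1/y(R)$, $R=\psi(1)$, is the ratio of the mean density of the body to its surface density. The principal pressures are given by $\pr=-\hW_J$ and $\sigma:=p_\mathrm{tan}-\pr=-A\hW_A/J$, and the gravitational acceleration is $g=\frac{4\pi}{3}G\eta r$. \emph{Throughout the paper a prime on a function of $r$ denotes $r\,d/dr$.} Then~\eqref{static} becomes
\begin{equation}\label{tov}
\pr'=2\sigma-P,\qquad \pr(R)=0,\qquad\text{where } P=\delta g r.
\end{equation}

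\begin{definition}
A static ball is a radial solution $u_*$ of~\eqref{static} which is a smooth diffeomorphism of $\overline B$ onto $\overline\Omega=\{|x|\le R\}$ and has $\pr>0$ for $r<R$. For $\xi\in C^\infty(\overline\Omega;\R^3)$ let
\[
\Q(\xi)=\frac{d^2}{d\varepsilon^2}E[u_*+\varepsilon\,\xi\circ u_*]\Big|_{\varepsilon=0}.
\]
The ball is called stable if $\Q(\xi)\ge c\|\sym\nabla\xi\|_{L^2(\Omega)}^2$ for some $c>0$ and all $\xi$, and unstable if $\Q(\xi)<0$ for some $\xi$.

A deformation $u\in H^1(B;\R^3)$ is admissible if $\det\nabla u>0$ a.e., $u$ is injective outside a null set and $W(\nabla u)\in L^1(B)$. A ground state is a minimizer of $E$ among all admissible deformations.
\end{definition}

This is the usual energy criterion: the linearized equations of motion conserve the sum of $\Q(\xi)$ and twice the kinetic energy. Define the moduli
\begin{equation}\label{moduli}
\Lambda=J\hW_{JJ},\quad b=-A\hW_{JA},\quad a=\frac{A^2}{J}\hW_{AA},\quad
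\alpha=\delta\lambda_1^2\frac{\partial^2W}{\partial F_{21}^2},\quad \beta=\delta\lambda_2^2\frac{\partial^2W}{\partial F_{23}^2},
\end{equation}
the last two being evaluated at $F=\mathrm{diag}(\lambda_1,\lambda_2,\lambda_2)$. Isotropy gives $\sigma=\alpha(1-y^2)$. The Legendre--Hadamard condition for waves polarized and travelling in a plane through the center reads
\begin{equation}\label{LH}
\Lambda>0,\quad\alpha>0,\quad s^2:=1+\frac{a+\beta-2b}{\Lambda}>0,\quad |\tau|<1,\quad\text{where } \tau:=\frac{\Lambda-b+\alpha}{\Lambda s+\alpha y}
\end{equation}
and $s>0$. The quantity which governs stability is
\begin{equation}\label{biot}
\Bi=\Big[\,y\Big(a+\beta-\frac{b^2}{\Lambda}\Big)-s\,\sigma\Big]_{r=R}.
\end{equation}
To compare the rigidity of the material with its resistance to compression we write
\begin{equation}\label{split}
W(F)=h(\det F)+\mu W_s(F),\qquad 0<\mu\le1 .
\end{equation}
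Our first main result is the following.

\begin{theorem}\label{main}
{\rm(a)} For any $W$, a static ball which satisfies~\eqref{LH} at $r=R$ and has $\Bi<0$ is unstable. More precisely, for all large $\ell$ there is $\xi\neq0$ of spherical harmonic degree $\ell$ with $\Q(\xi)\le-c\,\ell^2\int_\Omega\delta|\xi|^2dx$.

{\rm(b)} Let Assumptions~\ref{A1}--\ref{A3} of Section~\ref{assumptions} hold, and let $\bar\delta>1$ be arbitrary. There exists $\mu_0>0$ such that for $\mu\le\mu_0$ and $1<\delta_c\le\bar\delta$ there is a unique static ball with central density $\delta_c$. This ball is stable if $\Bi>0$ and unstable if $\Bi<0$. If $\Bi=0$, then $\Q\ge0$.
\end{theorem}

{\it Remark.} The equation $\Bi=0$ is the condition for surface wrinkling of a compressed half-space~\cite{Biot,DO}, and (a) is an instance of the necessity of Agmon's condition~\cite{SS}. The substance of the theorem is the converse in (b). Neither self-gravitation, nor curvature, nor stratification produces an instability of any degree $\ell$ before the half-space threshold is reached.

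The second result is a nonlinear one.

\begin{theorem}\label{global}
Let Assumptions~\ref{A1}--\ref{A2} hold. There exist $G_0,c>0$ such that for all $\mu\in(0,1]$ and $G\in(0,G_0]$ there is a static ball $u_*$ satisfying
\begin{equation}\label{coercive}
E[u]-E[u_*]\ge c\mu\,\mathrm d(u)^2,\qquad \mathrm d(u)=\inf_{O\in SO(3),\,x_0\in\R^3}\|u-Ou_*-x_0\|_{H^1(B)},
\end{equation}
for all admissible $u$. Hence $u_*$ is the unique ground state up to rigid motions. Moreover, along any motion through admissible deformations, with velocity $v$, on which $\frac12\|v\|_{L^2}^2+E[u]$ does not exceed its initial value $\mathcal H_0$, there holds
\[
\tfrac12\|v\|^2_{L^2}+c\mu\,\mathrm d(u)^2\le\mathcal H_0-E[u_*]\quad\text{at all times.}
\]
\end{theorem}

{\it Remark.} As in~\cite{Rein}, the stability statement is conditional on the existence of the motion. Since $G_0$ does not depend on $\mu$, the theorem covers bodies whose central pressure is arbitrarily large compared to the shear modulus. For fixed $\mu$ and small $G$ the proof follows the approach to small loads in~\cite{Zhang,SpS}; the uniformity requires a different argument.

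The last result concerns the Hadamard materials
\begin{equation}\label{hadamard}
W_s(F)=\frac{\kappa_1}{2}\big(|F|^2-3-2\ln\det F\big)+\frac{\kappa_2}{2}\big(|\cof F|^2-3-4\ln\det F\big),\quad \kappa_1>0,\ \kappa_2\ge0,
\end{equation}
i.e., the compressible neo-Hookean and Mooney--Rivlin models, which are polyconvex. Let $y_*=0.2955\ldots$ be the real root of $y^3+y^2+3y-1$, so that $1/y_*=3.3829\ldots$

\begin{theorem}\label{had}
Let $W_s$ be given by~\eqref{hadamard} and let $h$ satisfy Assumption~\ref{A1}. There exist $G_1,\mu_0>0$ such that the following holds.
\begin{itemize}
\item[(i)] For all $\mu\in(0,1]$, every static ball with $y(R)\le y_*$ is unstable. This includes all static balls with $G\ge G_1$.
\item[(ii)] If $\kappa_2>0$, ground states exist for all $\mu\in(0,1]$ and $G>0$. For $G\ge G_1$ none of them is spherically symmetric.
\item[(iii)] For $\mu\le\mu_0$ there is exactly one static ball for each $G\le G_1$, and it is stable under radial perturbations. There exists $G_*(\mu)\in(0,G_1)$ such that all static balls with $G<G_*$ are stable and all those with $G>G_*$ are unstable. At $G=G_*$ there holds $y(R)\to y_*$ as $\mu\to0$.
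\item[(iv)] If $\mu\le\mu_0$ and $h$ is real analytic, there is a sequence of values of $G$, decreasing to $G_*$, at each of which axisymmetric solutions $u\in C^{2,1/2}(\overline B)$ of~\eqref{static} that are not spherically symmetric bifurcate from the static balls.
\end{itemize}
\end{theorem}

Spherically symmetric means here radial up to a rigid motion. Bifurcation points accumulating at a surface instability are known in other problems of elasticity~\cite{NM}, and wrinkling of spheres with a prescribed residual stress is studied in~\cite{RC}.

{\it Remark.} Two questions are left open. We do not know whether $\Bi>0$ implies stability when $\mu$ is not small. Nor do we know the optimal $G_0$; since a compressed surface is expected to crease before it wrinkles, it should be smaller than $G_*$.

The proof of Theorem~\ref{main} rests on two ways of writing $\Q$, derived in Section~\ref{second}. Both measure the displacement of the matter relative to the perturbed equipotential surfaces. One is a sum of positive terms and a single indefinite boundary term; it gives a strong lower bound, with an error which grows with $\ell$. The other is compared with the half-space problem; it gives a sharp lower bound, with an error of relative size $1/\ell$. In Section~\ref{proofmain} the two errors are absorbed simultaneously. Theorem~\ref{global} is proved in Section~\ref{proofglobal} by splitting $E$ into a fluid energy and a remainder of size $\mu$, both minimized by $u_*$. Theorem~\ref{had} is proved in Section~\ref{applications}.

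\section{Assumptions on the stored energy function}\label{assumptions}
Let $p(\delta)=-h_J(1/\delta)$ and $K=\delta\,dp/d\delta=Jh_{JJ}$. The first assumption says that $h$ describes a radially stable liquid.

\begin{assumption}\label{A1}
$h\in C^\infty((0,\infty))$, $h(1)=p(1)=0$, $K>0$, and $K\ge\gamma p$ for some $\gamma>4/3$.
\end{assumption}

An example is $p=\delta^\gamma-1$. The assumption implies $p\ge c\delta^\gamma$ for $\delta\ge2$, and $h\ge cJ^{1-\gamma}-C$.

\begin{assumption}\label{A2}
$W_s$ is smooth, isotropic and frame indifferent, $W_s(I)=0$, and $W_s(F)\ge c\dist^2(F,SO(3))$.
\end{assumption}

The quantities $\sigma,a,b,\alpha,\beta$ and $\Lambda-K$ do not depend on $h$, and each of them is $\mu$ times a smooth function of $(\lambda_1,\lambda_2)$. The following assumption is therefore a condition on $W_s$ alone.

\begin{assumption}\label{A3}
If $\lambda_1\ge\lambda_2$, then $\alpha>0$, $\beta>0$ and $a>2\sigma$.
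\end{assumption}

{\it Remark.} The first two inequalities are those of Baker and Ericksen. The third says that $\hW$ is strictly convex in $1/A$ at fixed $J$. Assumptions~\ref{A2}--\ref{A3} hold for~\eqref{hadamard}, and for positive combinations of the Ogden terms $\sum_i(\lambda_i^q-1-q\ln\lambda_i)$, $q\ge2$.

Along a radial solution put
\[
n=-\delta'/\delta=J'/J,\qquad \theta=2(1-y)=A'/A.
\]
Differentiating $\pr$, $\sigma$ and $y$ by the chain rule, and using~\eqref{tov}, we obtain
\begin{equation}\label{structure}
\Lambda n-b\theta=P-2\sigma,\qquad a\theta-bn=\sigma(\theta-n)-\sigma',\qquad\theta'=y(2n-3\theta).
\end{equation}
Since $J\partial_J\sigma=b-\sigma$ and $\sigma=\alpha(1-A^3/J^2)$, we have $b=2\alpha$ at $y=1$. Hence $b\theta-2\sigma=O(\mu(1-y)^2)$; this is the cancellation found in~\cite[Thm.~1]{AC}. We write $f\asymp t$ if $ct\le f\le Ct$, and we allow $\mu=0$ in the next result.

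\begin{proposition}\label{family}
Let Assumptions~\ref{A1}--\ref{A2} hold and let $\bar\delta>1$. There exists $\mu_0>0$ such that for $\mu\in[0,\mu_0]$ and $\delta_c\in(1,\bar\delta]$ there is exactly one pair $(G,u_*)$ for which $u_*$ is a static ball with central density $\delta_c$. The function $G(\delta_c,\mu)$ is smooth on $[1,\bar\delta]\times[0,\mu_0]$, with $G=0$ and $\partial G/\partial\delta_c>0$ at $\delta_c=1$. The stretches are smooth functions of $(t,\delta_c,\mu)$, where $t=Gz^2\in[0,G]$, and uniformly in $(\delta_c,\mu)$
\begin{equation}\label{sizes}
\lambda_1,\lambda_2,\Lambda\asymp1,\qquad P\asymp t,\qquad1-y\asymp t,\qquad|n|\le Ct.
\end{equation}
If $\bar\delta$ is close enough to $1$, one can take $\mu_0=1$.
\end{proposition}

\begin{proof}
As $r\,d/dr=2yt\,\partial_t$ and $P=\frac{4\pi}{3}ty\lambda_2^{-4}$, the static equations are
\[
2t\partial_t\lambda_2=\lambda_2(1-y)/y,\qquad2t\partial_ty=3(1-y)-n,\qquad n=(P+b\theta-2\sigma)/\Lambda,
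\]
and $G$ no longer appears. With $\lambda_2=\delta_c^{-1/3}+tf_1$ and $1-y=tf_2$ they take the form
\[
t\partial_tf_1+f_1-\tfrac12\delta_c^{-1/3}f_2=t\,\Xi_1,\qquad t\partial_tf_2+\tfrac52f_2=\frac{2\pi\delta_c^{4/3}}{3\Lambda|_{t=0}}+t\,\Xi_2,
\]
where $\Xi_i$ are smooth in $(t,f_1,f_2,\delta_c,\mu)$. This is a Fuchsian system with distinct positive eigenvalues. By~\cite[Thm.~1]{RS} it has a unique bounded solution near $t=0$, which is smooth in $t$ and in the parameters. Moreover $f_2(0)>0$. A static ball is obtained precisely when $G$ is the first zero of $t\mapsto\pr$, and $\partial_t\pr=(2\sigma-P)/(2yt)$.

Let $\mu=0$. Then $\delta$ decreases, so $\delta<\eta<\delta_c$ for $t>0$. As long as $\delta\ge1$ the solution stays in a compact set, $f_2>0$, and $\partial_t\pr\le-2\pi/3$. Thus $\pr$ has a first zero, which is transversal. The claims for small $\mu$ follow by continuous dependence and the implicit function theorem.

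Finally, let $\mu\in[0,1]$ and $(t,\delta_c)=(0,1)$. There the bulk modulus $\Lambda-\frac43\alpha=\partial_{\delta_c}\pr$ is positive and $\partial_t\pr=-\frac{2\pi}{3}(1-\frac{4\alpha}{5\Lambda})<0$. The implicit function theorem gives the remaining claims.
\end{proof}

\section{The second variation of the energy}\label{second}
In this section $W$ is arbitrary. Let $\Phi$ be the gravitational potential of the ball, and let $\varphi$ be its perturbation, i.e., the decaying solution of $\Delta\varphi=-4\pi G\Div(\delta\xi\,\mathbb I_\Omega)$. The gravitational part of $\Q$ is~\cite{LBO}
\begin{equation}\label{grav}
\int_\Omega\delta\,\xi\cdot\nabla^2\Phi\,\xi\,dx-\frac{1}{4\pi G}\int_{\R^3}|\nabla\varphi|^2dx .
\end{equation}
Let $e=x/r$, and let $Y$ be a spherical harmonic of degree $\ell$ with unit norm. Put $k^2=\ell(\ell+1)$ and $j^2=k^2-2$. By $O(3)$ invariance, $\Q$ and $\|\sym\nabla\xi\|^2$ are diagonal in the decomposition into spheroidal and toroidal fields,
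\[
\xi=U(r)Ye+k^{-1}V(r)\nabla_{S^2}Y,\qquad\text{respectively}\qquad\xi=k^{-1}N(r)\,e\times\nabla_{S^2}Y,
\]
where $V=N=0$ if $\ell=0$. Define
\[
T=2U-kV,\qquad D=U'+T,\qquad S=V'-V+kU,\qquad\mathsf m(D,T)=\Lambda D^2-2bDT+aT^2 .
\]
For $r>R$ we set $y=P=0$ and let $g$ be the exterior acceleration. With $\Gamma=g^2/(4\pi G)$ we then have
\begin{equation}\label{gam}
P=3y\Gamma,\qquad g'=(3y-2)g,\qquad P'=(3y-1-n)P .
\end{equation}

\begin{lemma}\label{modes}
For toroidal fields $\Q(\xi)=\int_0^R\{\alpha(N'-N)^2+\beta j^2N^2\}\,dr$. For spheroidal fields
\begin{equation}\label{Q0}
\Q(\xi)=\int_0^R\Big\{\alpha S^2+\mathsf m(D,T)+j^2(\beta V^2-\sigma U^2)-2PUT+9y^2\Gamma U^2\Big\}dr-\frac1{4\pi G}\int_{\R^3}|\nabla\varphi|^2dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $H=\nabla\xi$, $\epsilon=\sym H$ and $\Pi=I-e\otimes e$. The Cauchy stress is $-\pr I-\sigma\Pi$. By frame indifference, the second derivative of $\delta W((I+\varepsilon H)\nabla u_*)$ at $\varepsilon=0$ is $-\pr|H|^2-\sigma|H\Pi|^2$ plus a quadratic form in $\epsilon$. Since $|H|^2=2|\epsilon|^2-\tr(H^2)$, it can be written as
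\[
\pr\big(\tr(H^2)-(\tr H)^2\big)-\sigma|H\Pi|^2+\mathsf c(\epsilon).
\]
By isotropy, the form $\mathsf c$ is invariant under the orthogonal maps fixing $e$, and so it has five coefficients. In a frame with $e_1=e$ they are found by taking $H=\mathrm{diag}(\epsilon_1,\epsilon_2,\epsilon_2)$, $e_2\otimes e_1$ and $e_2\otimes e_3$. By~\eqref{moduli} the result is
\[
\mathsf c(\epsilon)=\mathsf m(\tr\epsilon,\tr\Pi\epsilon)+\alpha|2\Pi\epsilon e|^2+2(\beta+\sigma)|\dev(\Pi\epsilon\Pi)|^2,
\]
where $\dev$ is the trace-free part in the tangent plane. Now take for $\xi$ the sum of the two fields above. Then $r\tr\epsilon=DY$, $r\tr\Pi\epsilon=TY$, and integration over the unit sphere gives
\begin{align*}
&r^2\!\oint|2\Pi\epsilon e|^2=S^2+(N'-N)^2,&&2r^2\!\oint|\dev(\Pi\epsilon\Pi)|^2=j^2(V^2+N^2),\\
&r^2\!\oint|H\Pi|^2=T^2+j^2U^2+k^2N^2,&&r\!\oint e\cdot(\xi\tr H-H\xi)=\tfrac12(T^2-j^2V^2)+N^2,\\
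&r^2\!\oint\delta\,\xi\cdot\nabla^2\Phi\,\xi=9y^2\Gamma U^2+P(V^2+N^2-2U^2).
\end{align*}
As $\tr(H^2)-(\tr H)^2=\Div(H\xi-\xi\tr H)$, an integration by parts and~\eqref{tov} turn the term with $\pr$ into $\int_0^R(2\sigma-P)\{\frac12(T^2-j^2V^2)+N^2\}dr$. Adding all terms, and noting that $\varphi=0$ for toroidal fields, proves the lemma.
\end{proof}

For spheroidal fields with $\ell\ge1$ we write $\varphi=-g\,\zeta(r)Y$ and $w=U-\zeta$. Thus $\zeta$ is the displacement of the equipotential surfaces, and $w$ is the displacement of the matter relative to them. Let
\[
\tD=D-nw,\qquad\tT=T-\theta w,\qquad\tS=S-(1-y^2)kw .
\]

\begin{proposition}\label{identities}
For spheroidal fields with $\ell\ge1$, and with $\mathcal I=\int_0^\infty\Gamma(\zeta'^2+j^2\zeta^2)\,dr$, there holds
\begin{align}
\Q(\xi)&=\mathcal I+RPw^2\big|_{R}+\int_0^R\Big\{\alpha S^2+\mathsf m(D,T)+j^2(\beta V^2-\sigma U^2)+P(nw^2-2Dw)\Big\}dr,\label{QA}\\
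\Q(\xi)&=\mathcal I-\int_0^R\sigma(j^2\zeta^2+2\tT\zeta')\,dr+R\big[(P+\theta\sigma)w^2-2\sigma Tw\big]_R\nonumber\\
&\quad+\int_0^R\Big\{\alpha\tS^2+\mathsf m(\tD,\tT)+2\sigma\tT(\tD-\tT)+j^2(\beta V^2+\sigma y^2w^2)\Big\}dr.\label{QB}
\end{align}
\end{proposition}

\begin{proof}
We use repeatedly $\int_0^Rf'dr=Rf(R)-\int_0^Rf\,dr$. There are no contributions from $r=0$ or $r=\infty$, because $\zeta$ is bounded and $\Gamma=O(r^{-4})$. By the equation for $\varphi$, the last term in~\eqref{Q0} equals $(4\pi G)^{-1}\int|\nabla\varphi|^2+2\int_\Omega\delta\xi\cdot\nabla\varphi$. Hence, by~\eqref{gam}, the last three terms in~\eqref{Q0} add up to
\begin{multline*}
\int_0^\infty\Gamma\big\{(\zeta'-2\zeta-3yw)^2+k^2\zeta^2-6ykV\zeta-6yUT\big\}dr\\
=\int_0^\infty\Gamma\big\{(\zeta'-3yw)^2-2(\zeta^2)'+(k^2+4-12y)\zeta^2-6yTw\big\}dr .
\end{multline*}
Since $\Gamma+\Gamma'=(6y-3)\Gamma$, an integration by parts reduces the coefficient of $\zeta^2$ to $j^2$. Using $T+\zeta'=D-w'$ we are left with
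\[
\mathcal I+\int_0^RP\big\{(w^2)'+3yw^2-2Dw\big\}dr .
\]
One more integration by parts, with $P+P'=(3y-n)P$, gives~\eqref{QA}.

Next let $\Theta=2Tw-\theta w^2$. Substituting $(D,T)=(\tD,\tT)+w(n,\theta)$ and using the first two relations in~\eqref{structure}, we find
\[
\mathsf m(D,T)+P(nw^2-2Dw)=\mathsf m(\tD,\tT)+\sigma\big\{2nw^2-4Dw+(\theta-n)\Theta\big\}-\sigma'\Theta .
\]
The integral of the last term is $-R\sigma\Theta|_R+\int_0^R\sigma(\Theta+\Theta')\,dr$. From the definitions,
\begin{equation}\label{kin}
w'=D-T-\zeta',\qquad T'=2D-T-kS+j^2U .
\end{equation}
With these and the third relation in~\eqref{structure}, the total coefficient of $\sigma$ becomes
\[
2nw^2-4Dw+(\theta-n+1)\Theta+\Theta'=2\tT(\tD-\tT-\zeta')-2kSw+2j^2Uw+2(1-y^2)w^2 .
\]
Finally $2Uw-U^2=w^2-\zeta^2$ and $\alpha S^2-2\sigma kSw=\alpha\tS^2-\sigma(1-y^2)(j^2+2)w^2$. Inserting these in~\eqref{QA} gives~\eqref{QB}.
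\end{proof}

{\it Remark.} For fluids,~\eqref{QB} is a form of the Antonov--Lebovitz theorem. It is suggested by applying the isoperimetric inequality both to the equipotential surfaces, as in~\cite{Tal}, and to their preimages in $B$, in the spirit of~\cite{SiS}.

\section{Proof of Theorem~\ref{main}}\label{proofmain}
We first recall the surface impedance of a half-space, in the Riccati form of~\cite{FM}. Under~\eqref{LH} let
\begin{gather*}
\mathsf q(S,D,U,V)=\alpha S^2+\Lambda D^2+2bDV+(a+\beta)V^2-\sigma U^2,\qquad Z(U,V)=Z_1U^2+2Z_2UV+Z_3V^2,\\
Z_1=y\omega,\qquad Z_2=\alpha(1-y\tau),\qquad Z_3=s\omega,\qquad\omega=\sqrt{\Lambda\alpha(1-\tau^2)} .
\end{gather*}
Note that $\Lambda-b+Z_2=\Lambda s\tau$. A comparison of coefficients shows that, for all real $S,D,U,V$,
\begin{align}
\mathsf q&=2(Z_1U+Z_2V)(D+V)+2(Z_2U+Z_3V)(S-U)\nonumber\\
&\quad+\alpha^{-1}(\alpha S-Z_2U-Z_3V)^2+\Lambda^{-1}(\Lambda D+bV-Z_1U-Z_2V)^2 .\label{riccati}
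\end{align}
Moreover $Z_1>0$ and
\begin{equation}\label{det}
Z_1Z_3-Z_2^2=\frac{\alpha\Lambda}{\Lambda s+\alpha y}\,\Bi\qquad\text{at }r=R .
\end{equation}

\subsection*{Proof of (a)}
Freeze the coefficients at $r=R$. For functions $U_0,V_0$ of $\varrho\le0$ put $S_0=\partial_\varrho V_0+U_0$ and $D_0=\partial_\varrho U_0-V_0$. For these arguments the first line of~\eqref{riccati} is $\partial_\varrho Z(U_0,V_0)$, and the two squares vanish if
\begin{equation}\label{ode}
\partial_\varrho U_0=(Z_1/\Lambda)U_0+s\tau V_0,\qquad\partial_\varrho V_0=-y\tau U_0+(Z_3/\alpha)V_0 .
\end{equation}
The matrix of this system has positive trace and determinant $ys>0$. Hence all its solutions decay exponentially as $\varrho\to-\infty$, and for them $\int_{-\infty}^0\mathsf q\,d\varrho=Z(U_0(0),V_0(0))$. If $\Bi<0$, this is negative for suitable data, by~\eqref{det}, and it remains negative after cutting off $(U_0,V_0)$ near $-\infty$. Take $(U,V)(r)=(U_0,V_0)(k\ln(r/R))$. Then~\eqref{Q0} gives
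\[
\Q(\xi)\le kR\int_{-\infty}^0\mathsf q\,d\varrho+O(1)\quad\text{as }k\to\infty,
\]
while $\int_\Omega\delta|\xi|^2dx=O(1/k)$. \qed

\subsection*{Proof of (b)}
The balls are those of Proposition~\ref{family}. Unless otherwise stated, constants depend only on $h,W_s,\bar\delta$, and $\mu_0$ is decreased as needed. By~\eqref{sizes}, \eqref{gam} and Assumption~\ref{A3}, for $r\le R$ we have
\[
\alpha,\ \beta,\ a-2\sigma\asymp\mu,\qquad|b|\le C\mu,\qquad\sigma\asymp\mu t,\qquad\Gamma\asymp t\asymp Gr^2,\qquad G\le C .
\]
Furthermore $s,\tau=1+O(\mu)$, and $\Lambda(1-\tau)/\mu$ is smooth in $(t,\delta_c,\mu)$ up to $\mu=0$, with
\[
2\Lambda(1-\tau)=(a-2\sigma)+\beta+2\alpha y(1-y)+O(\mu^2)\asymp\mu .
\]
Thus~\eqref{LH} holds throughout the ball, and the $Z_i/\mu$ are smooth. In particular
\begin{equation}\label{Zbound}
|Z_i|+|Z_i'|\le C\mu .
\end{equation}
The case $\Bi<0$ now follows from (a), so we assume $\Bi\ge0$. For toroidal fields, Lemma~\ref{modes} gives $\Q\ge c\mu\|\sym\nabla\xi\|^2$.

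\medskip\noindent{\it Step 1: radial fields.} Here $\nabla\varphi=-4\pi G\delta\xi\,\mathbb I_\Omega$, so the last two terms in~\eqref{Q0} cancel, and
\begin{equation}\label{radial}
\Q(\xi)=\int_0^R(KD^2-4PU^2)\,dr+O(\mu)\int_0^R(D^2+U^2)\,dr .
\end{equation}
By~\eqref{tov} and an integration by parts,
\[
-4\int_0^R(P-2\sigma)U^2dr=-\frac43\int_0^R\pr\big(D^2-(U'-U)^2\big)dr\ge-\frac43\int_0^R\pr D^2dr .
\]
Assumption~\ref{A1} gives $K-\frac43\pr\ge c$, and $\int_0^RD^2dr\ge\int_0^R(U'^2+2U^2)\,dr$. Hence $\Q\ge c\|\nabla\xi\|^2$. This step does not use the sign of $\Bi$, nor do the next two.

\medskip\noindent{\it Step 2: the first lower bound.} Let $\xi$ be spheroidal with $\ell\ge1$, and define
\[
\N=\int_0^R\big\{D^2+T^2+S^2+j^2V^2+t(k^2w^2+\zeta'^2)\big\}dr\ \ge\ c\|\sym\nabla\xi\|^2 .
\]
For $\ell\ge2$ we have $j\asymp k$, and $\xi$ is orthogonal to the rigid motions. Korn's inequality then gives
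\begin{equation}\label{korn}
\int_0^Rk^2(U^2+V^2)\,dr\le C\N\qquad(\ell\ge2).
\end{equation}
For small $\mu$ we have
\begin{gather*}
\mathsf m(\tD,\tT)+2\sigma\tT(\tD-\tT)\ge c(\tD^2+\mu\tT^2),\\
\sigma(j^2\zeta^2+2\tT\zeta')\le\tfrac12\Gamma(\zeta'^2+j^2\zeta^2)+C\mu^2\tT^2 .
\end{gather*}
Therefore~\eqref{QB} yields
\begin{equation}\label{pre}
\Q\ge c\int_0^R\big\{\tD^2+t\zeta'^2+\mu(\tS^2+\tT^2+j^2V^2+tj^2w^2)\big\}dr+cGw(R)^2-C\mu G|T(R)w(R)| .
\end{equation}
To control $w$ also when $j=0$, write~\eqref{kin} as $w'-(n-\theta)w=\tD-\tT-\zeta'$. The integrating factor $\exp\int_0^r(\theta-n)\,dr/r$ is bounded above and below. The Hardy inequality $\int_0^Rr^2f^2dr\le Cf(R)^2+C\int_0^Rr^2f'^2dr$ thus gives
\[
\int_0^Rtw^2dr\le CGw(R)^2+C\int_0^Rt(\tD^2+\tT^2+\zeta'^2)\,dr .
\]
Since $(D,T,S)-(\tD,\tT,\tS)=O(tk|w|)$, we can replace the first term on the right of~\eqref{pre} by $c\mu\N$, at the cost of decreasing $c$.

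Next apply $f(R)^2\le C\int_{R/2}^R(f^2+|ff'|)\,dr$ to $T$ and to $w$. By~\eqref{kin} and~\eqref{korn},
\[
T(R)^2\le Ck\N,\qquad Gk\,w(R)^2\le C\N .
\]
Young's inequality, combined with either of these bounds, turns~\eqref{pre} into
\begin{align}
\Q&\ge c_1\mu\N+(c_1-C_1\mu k)\,G\,w(R)^2,\label{I}\\
\Q&\ge c_1\mu\N-C_1\mu k^{-1}T(R)^2 .\label{Ib}
\end{align}
For $\ell=1$ and $\mu$ small, \eqref{I} is already the required estimate.

\medskip\noindent{\it Step 3: the second lower bound.} Let $\ell\ge2$. We denote by $\mathcal R$ any function such that
\[
|\mathcal R|\le C\mu\,\big(|\tD|+k|U|+k|V|+t|w|\big)\big(|U|+|V|+t|w|\big).
\]
By~\eqref{korn}, $\int_0^R|\mathcal R|\,dr\le C\mu\N/k$. In~\eqref{QA} the coefficients which are not $O(\mu)$ combine to
\[
\Lambda D^2+P(nw^2-2Dw)=\Lambda\tD^2+(\Lambda n-P)(2\tD w+nw^2)=\Lambda\tD^2+\mathcal R,
\]
because $\Lambda n-P=b\theta-2\sigma=O(\mu t)$. Since $T=-kV+2U$, the whole integrand in~\eqref{QA} equals $\mathsf q(S,\tD,kU,kV)+\mathcal R$. On the other hand,
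\[
U'=\tD+kV+(nw-2U),\qquad V'=S-kU+V .
\]
In view of~\eqref{Zbound}, the first line of~\eqref{riccati}, evaluated at $(S,\tD,kU,kV)$, is therefore $k\frac{d}{dr}\big(rZ(U,V)\big)+\mathcal R$. Dropping $\mathcal I$ and the two squares, we obtain
\begin{equation}\label{II}
\Q\ge kR\,Z(U,V)\big|_R+c_2G\,w(R)^2-C_2\mu\N/k .
\end{equation}

\medskip\noindent{\it Step 4: conclusion.} Add to~\eqref{II} the inequality~\eqref{I} multiplied by $2C_2/(c_1k)$:
\[
\Big(1+\frac{2C_2}{c_1k}\Big)\Q\ge kR\,Z(U,V)\big|_R+\frac{C_2\mu}{k}\N+\Big(c_2-\frac{2C_1C_2}{c_1}\mu\Big)G\,w(R)^2 .
\]
The last coefficient does not depend on $k$, and it is positive for small $\mu$. If $\Bi\ge0$, then $Z|_R\ge0$ by~\eqref{det}, and so
\begin{equation}\label{final}
\Q\ge c\big(k\,Z(U,V)|_R+\mu\N/k\big)\ge0\qquad\text{for all }\ell\ge2 .
\end{equation}
If $\Bi>0$, then $Z|_R$ is positive definite. Thus~\eqref{final} gives $\Q\ge c_3\mu k^{-1}T(R)^2$, where $c_3>0$ depends on the ball but not on $\ell$. Together with~\eqref{Ib} this yields $(1+C_1/c_3)\Q\ge c_1\mu\N$. Summing over all modes completes the proof. \qed

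\section{Proof of Theorem~\ref{global}}\label{proofglobal}
By Proposition~\ref{family}, for small $G$ and all $\mu\in(0,1]$ there is a static ball satisfying~\eqref{sizes} and $|F_*-I|\le CG$, where $F_*=\nabla u_*$. In this section $J_*=\det F_*$, $F=\nabla u$ and $J=\det F$, while $\delta,p,K,n,P,g$ refer to $u_*$. Constants do not depend on $\mu$ or $G$.

By the area formula, an admissible $u$ pushes the Lebesgue measure of $B$ forward to a density $\rho_u$ with $\rho_u\circ u=1/J$. Then $\V[u]=-\frac12\mathcal D(\rho_u)$, where $\mathcal D(\rho)=\iint\rho(x)\rho(x')|x-x'|^{-1}dx\,dx'$. The Hardy--Littlewood--Sobolev inequality~\cite{LL} gives
\begin{equation}\label{hls}
\mathcal D(\rho)\le C\|\rho\|_{L^1}^{2/3}\int\rho^{4/3}dx,\qquad\text{and}\qquad\int\rho_u^{4/3}dx=\int_BJ^{-1/3}dX .
\end{equation}
Let $f(\varsigma)=\varsigma^{-1/3}-1+(\varsigma-1)/3$, which is convex and non-negative. Comparing the two sides for $J$ near $J_*$, near $0$ and near $\infty$, we see from Assumption~\ref{A1} that
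\begin{equation}\label{breg}
h(J)-h(J_*)-h_J(J_*)(J-J_*)\ge c\,f(J/J_*).
\end{equation}

\medskip\noindent{\it Step 1: splitting the energy.} For a constant $L\ge1$ and $L\mu\le1/2$ define
\[
\varpi=(1-\mu)p-(1-L\mu)\int_r^R\delta g\,dr .
\]
By~\eqref{structure}, $Kn=P+O(\mu t)$. Hence
\[
\varpi'=-(1-\mu)Kn+(1-L\mu)P=-L\mu P+O(\mu t),
\]
where the last term does not depend on $L$. As $P\asymp t$, we can fix $L$ so that $\varpi$ is non-increasing. At the surface $p=O(\mu G)$, because $\pr=0$, and so $|\varpi|\le C\mu G$. Regard $\varpi$ as a function of $z$ and let
\[
E_2[u]=\int_B\big\{(1-\mu)h(J)+\varpi J\big\}dX+(1-L\mu)G\,\V[u].
\]
This is the energy of a fluid with pressure $(1-\mu)p-\varpi$. By the choice of $\varpi$, the ball is in hydrostatic equilibrium for this fluid, i.e., $u_*$ is a critical point of $E_2$. If $L\mu>1/2$ we put $E_2=0$ and $\varpi=0$. In both cases $u_*$ is a critical point of
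\[
E_1=E-E_2=\int_B\big\{\mu W_s(F)+\mu_1h(J)-\varpi J\big\}dX+\mu_2G\,\V[u],\qquad\text{where }\mu\le\mu_1,\mu_2\le2L\mu .
\]

\medskip\noindent{\it Step 2: $E_2[u]\ge E_2[u_*]$.} Let $u^\sharp$ be the radial map, with $u^\sharp(0)=0$, whose Jacobian is the radially non-decreasing rearrangement of $J$. Then $\rho_{u^\sharp}$ is the symmetric decreasing rearrangement of $\rho_u$. Replacing $u$ by $u^\sharp$ preserves $\int h(J)$. It does not increase $\V$, by Riesz's inequality, nor $\int\varpi J$, by the Hardy--Littlewood inequality~\cite{LL}. We may therefore assume that $u$ is radial.

In this case $\V[u]=-\frac{4\pi}{3}\int_Bz^2\bar J^{-1/3}dX$, where $\bar J(z)$ is the mean of $J$ over $\{|X|<z\}$. Expand $E_2$ as a functional of $J$ around $J_*$. The linear term vanishes, and~\eqref{breg} gives
\[
E_2[u]-E_2[u_*]\ge c\int_Bf(J/J_*)\,dX-CG\int_Bz^2f(\bar J/\bar J_*)\,dX .
\]
By Jensen's inequality, $f(\bar J/\bar J_*)\le Cz^{-3}\int_Bf(J/J_*)\,dX$. The right hand side is thus non-negative for small $G$.

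\medskip\noindent{\it Step 3: $E_1[u]-E_1[u_*]\ge c\mu\,\mathrm d(u)^2$.} Write $FF_*^{-1}=I+H=O(I+\epsilon)$, with $O\in SO(3)$ and $I+\epsilon$ symmetric and positive definite. Then $|\epsilon|=\dist(FF_*^{-1},SO(3))\le|H|$. The rigidity theorem~\cite[Thm.~3.1]{FJM} states that the gradient of a map in $H^1(\Omega)$ is as close in $L^2$ to one rotation as it is to the set $SO(3)$, up to a constant. We apply it to $u\circ u_*^{-1}$. After composing $u$ with a rigid motion, which does not change $E_1$, we obtain
\begin{equation}\label{fjm}
\|u-u_*\|_{H^1}^2\le C\int_B|\epsilon|^2dX .
\end{equation}
Since $u_*$ is critical, $E_1[u]-E_1[u_*]$ is the sum of the first order Taylor remainders of its terms, which we estimate in turn.

The matrix $\Sigma=DW_s(F_*)F_*^T$ is symmetric and $O(G)$. For small $G$, Assumption~\ref{A2} implies
\[
W_s(F)-W_s(F_*)-\Sigma:\epsilon=W_s((I+\epsilon)F_*)-W_s(F_*)-\Sigma:\epsilon\ge c|\epsilon|^2 .
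\]
For small $\epsilon$ this holds because $D^2W_s(I)$ is positive on symmetric matrices; otherwise it follows from the lower bound on $W_s$. From $(I+\epsilon)^2=(I+H)^T(I+H)$ we get $|\epsilon-\sym H|\le C|H|^2$. As $DW_s(F_*):(F-F_*)=\Sigma:H$, the remainder of $\mu W_s$ is at least
\[
c\mu|\epsilon|^2-C\mu G|F-F_*|^2 .
\]
Next, distinguishing the cases $|F-F_*|\le1$ and $|F-F_*|>1$, we have
\[
|J-J_*-\cof F_*:(F-F_*)|\le C\big(|F-F_*|^2+f(J/J_*)\big).
\]
Since $|\mu_1h_J(J_*)-\varpi|\le C\mu G$, by~\eqref{breg} the remainder of $\mu_1h(J)-\varpi J$ is at least
\[
(c-CG)\mu f(J/J_*)-C\mu G|F-F_*|^2 .
\]
Finally, let $\phi_*=-|x|^{-1}*\rho_{u_*}$, which has bounded second derivatives because $\rho_{u_*}$ is radial and bounded. Then
\[
\V[u]-\V[u_*]=\int_B\big(\phi_*(u)-\phi_*(u_*)\big)dX-\tfrac12\mathcal D(\rho_u-\rho_{u_*}).
\]
Split $\rho_u$ and $\rho_{u_*}$ into the images of the set $\{J\ge1/4\}$ and of its complement. The two images of $\{J\ge1/4\}$ have equal mass and densities at most $4$. For such densities, Loeper's inequality~\cite{Loe} bounds $\mathcal D$ of the difference by a constant times the squared Wasserstein distance, hence by $C\|u-u_*\|_{L^2}^2$. On the complement $1+J^{-1/3}\le Cf(J/J_*)$, and~\eqref{hls} applies to both images. Thus the remainder of $\mu_2G\V$ is at least
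\[
-C\mu G\Big(\|u-u_*\|_{L^2}^2+\int_Bf(J/J_*)\,dX\Big).
\]
Adding the three estimates and using~\eqref{fjm} proves the claim of this step for small $G$. Together with Step 2 it gives~\eqref{coercive}, and the other statements of the theorem follow at once. \qed

\section{Applications of Theorem~\ref{main} to Hadamard materials}\label{applications}
We now prove Theorem~\ref{had}. For~\eqref{hadamard} we have $W_s\ge\frac{\kappa_1}{2}\dist^2(F,SO(3))$. On radial states $|F|^2=J^2/A^2+2A$ and $|\cof F|^2=A^2+2J^2/A$, and we find
\begin{gather*}
\alpha=\mu\Big(\kappa_1\frac{J}{A^2}+\kappa_2\frac JA\Big),\qquad\beta=\mu\Big(\kappa_1\frac AJ+\kappa_2\frac JA\Big),\qquad b=2\alpha,\qquad a+\beta=(3+y^2)\alpha,\\
a-2\sigma=\mu\Big(\kappa_1(1+2y^2)\frac{J}{A^2}+3\kappa_2y^2\frac JA\Big),\qquad\Lambda>\alpha,\\
\pr=p(\delta)+\mu\delta\big[\kappa_1(1-\lambda_1^2)+2\kappa_2(1-\lambda_1^2\lambda_2^2)\big].
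\end{gather*}
Hence Assumptions~\ref{A2}--\ref{A3} hold. For $y<1$ we have $s^2=1-(1-y^2)\alpha/\Lambda\in(1-\alpha/\Lambda,1)$, which implies~\eqref{LH}. Eliminating $\alpha/\Lambda$ from~\eqref{biot} gives, at $r=R$,
\begin{equation}\label{bhad}
\frac{\Bi}{\alpha}=y\Big(3+y^2-\frac{4\alpha}{\Lambda}\Big)-(1-y^2)s=\frac{s+y}{1-y^2}\,\big(4ys-(1+y^2)^2\big).
\end{equation}
Since $4y-(1+y^2)^2=(1-y)(y^3+y^2+3y-1)$ and $s<1$, it follows that $\Bi<0$ whenever $y(R)\le y_*$.

\begin{lemma}\label{heavy}
There exists $G_1$ with the following property. Let $\mu\in[0,1]$, and let $\psi$ be an increasing solution of~\eqref{tov} which is smooth on $(0,1]$, with $\psi(0^+)=0$. Then $y<1$ for $r>0$, and $y(R)<1/4$ if $G\ge G_1$. If $\psi$ is a static ball, then also $\delta_c>1$ and $p(\delta_c)\le CG\delta_c^{4/3}$.
\end{lemma}

\begin{proof}
By~\eqref{structure}, $\Lambda n=P+2\alpha(1-y)^2\ge P$. Hence $\delta$ decreases, and it is smaller than its mean $\eta$, i.e., $\lambda_2<\lambda_1$. The formula for $\pr$ shows that $\pr>0$ if $\lambda_1\le1$, and $\pr<0$ if $\lambda_2\ge1$. Thus $\lambda_2<1<\lambda_1$ at the surface.

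Suppose that $y(R)\ge1/4$. Then $R=\lambda_2\in(1/4,1)$, $1<\eta(R)<64$ and $\delta(R)>1/4$. On $[R/2,R]$ we get $1/4<\delta<\eta\le8\eta(R)$. On this interval therefore $\Lambda\le C$ and $P\ge cG$, so that
\[
cG\le\int_{R/2}^Rn\,\frac{dr}{r}=\ln\frac{\delta(R/2)}{\delta(R)}\le C .
\]
This proves the claim on $G_1$.

For a static ball $\delta_c>\eta(R)>1$, and $\sigma\ge0$ gives $p(\delta_c)\le\pr(0)\le\int_0^R\delta g\,dr$. In terms of the enclosed mass $m\le4\pi/3$, the last integral is $\frac{G}{4\pi}\int r^{-4}m\,dm$. Since $m\le\frac{4\pi}{3}\delta_cr^3$, it is at most $CG\delta_c^{4/3}$.
\end{proof}

Part (i) follows from~\eqref{bhad}, Lemma~\ref{heavy} and Theorem~\ref{main}(a).

\subsection*{Proof of (ii)}
Existence is obtained by the direct method, as in~\cite{CL}, where stronger growth conditions are imposed. Take a minimizing sequence with zero mean. By~\eqref{hls} and $\gamma>4/3$, it is bounded in $H^1$, $\cof\nabla u$ is bounded in $L^2$, and $\rho_u$ is bounded in $L^{4/3}$. As $J^2\le|\cof\nabla u|^3$, the Jacobians are bounded in $L^{4/3}$ too. By Ball's theorems~\cite{Ball}, along a subsequence the cofactors and Jacobians converge weakly to those of the limit, the elastic energy is lower semicontinuous, and $J>0$ a.e.\ in the limit. We may also assume that the sequence converges a.e.

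By the area formula, injectivity outside a null set is equivalent to $\int_B\chi(u)J\,dX\le\int\chi\,dx$ for all $0\le\chi\in C_c(\R^3)$, and this inequality passes to the limit. Truncating the kernel $1/|x|$ at height $1/\varepsilon$ changes $\V$ by at most $C\varepsilon^{1/2}\|\rho_u\|^2_{L^{4/3}}$, so $\V$ converges. The limit is therefore a ground state.

Now suppose that $\psi(z)X/z$ is a ground state. Then $\psi$ is increasing, and $\psi(0^+)=0$ because $\cof\nabla u\in L^2$. With $m=z^3$ and $v=\psi^3$ we have $J=dv/dm$, $A=(v/m)^{2/3}$ and
\[
E=\frac{4\pi}{3}\int_0^1\mathcal L(m,v,J)\,dm,\qquad\mathcal L=\hW(J,A)-\frac{4\pi}{3}Gmv^{-1/3}.
\]
Here $\mathcal L_v$ does not involve $h$, and it is locally integrable on $(0,1]$. Following~\cite{Ball82}, vary $J$ by bounded functions supported in the sets $\{m\ge1/i,\ 1/i\le J\le i\}$, $i\in\mathbb N$. Small variations of this type are admissible, and they give
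\[
\hW_J(J,A)=-\int_m^1\mathcal L_v\,dm\quad\text{a.e.}
\]
Since $\hW_{JJ}>0$ and $J\mapsto\hW_J$ is onto $\R$, a bootstrap shows that $\psi$ is smooth on $(0,1]$ and solves~\eqref{tov}. If $G\ge G_1$, Lemma~\ref{heavy} and~\eqref{bhad} give $\Bi<0$. The fields constructed in the proof of Theorem~\ref{main}(a) are supported near the surface, where the deformation is smooth. Hence~\eqref{Q0} is valid for them and they lower the energy, which is a contradiction. \qed

\subsection*{Proof of (iii)}
By Lemma~\ref{heavy} and $\gamma>4/3$ we can fix $\bar\delta$ so that $\delta_c\ge\bar\delta$ implies $G>G_1$, for all $\mu\in[0,1]$. For $\mu\le\mu_0$, all static balls with $G\le G_1$ then belong to the family of Theorem~\ref{main}(b), and they are radially stable by Step 1 of its proof.

Let first $\mu=0$, and denote $\partial/\partial\delta_c$ by a dot. We claim that $\dot G>0$ and $\dot R<0$ for $\delta_c\in(1,\bar\delta]$. Let $U=\dot\psi\circ\psi^{-1}$, which is not identically zero. Differentiating the weak form of~\eqref{static} gives
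\[
\Q_0(U,\chi)=-\frac{\dot G}{G}\int_0^RPr\chi\,dr\qquad\text{for all radial $\chi$},
\]
where $\Q_0$ is the coercive bilinear form associated with the first integral in~\eqref{radial}. Hence $\dot G\ne0$. Since $\dot G>0$ at $\delta_c=1$, we have $\dot G>0$ throughout. The choice $\chi=\max(U,0)$ shows that $U\le0$. The strong form of the equation is
\[
(KD)'-KD+4PU=(\dot G/G)Pr,\qquad D(R)=0 .
\]
If $U(R)=0$, it would give $U'(R)=0$ and $U''(R)>0$, contradicting $U\le0$. Thus $\dot R=U(R)<0$, as claimed.

For $\mu=0$ we have $\delta(R)=1$, and so $y(R)=R^3$. This decreases, with non-zero derivative on $(1,\bar\delta]$, from $1$ to a value below $1/4$. The middle expression in~\eqref{bhad} is smooth on $[1,\bar\delta]\times[0,\mu_0]$, and it equals $y^3+y^2+3y-1$ at $\mu=0$. Therefore, for small $\mu$, we still have $\dot G>0$ on $[1,\bar\delta]$, and $\Bi$ has exactly one zero $\delta_*(\mu)$, at which it passes from positive to negative values. At this zero $y(R)\to y_*$ as $\mu\to0$. With $G_*=G(\delta_*(\mu),\mu)$, the claims follow from Theorem~\ref{main}(b) and part (i). \qed

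\subsection*{Proof of (iv)}
We restrict to maps which commute with all orthogonal transformations preserving the $X_3$-axis. The corresponding fields are sums of axisymmetric spheroidal fields of even degree, and they include no infinitesimal rigid motion. Let $\Q_\ell$ be the restriction of $\Q$ to the $H^1$ fields of degree $\ell$ in this class. The form $\Q_0$ is coercive.

For $\ell\ge2$, \eqref{I} shows that $\Q_\ell$ is coercive on the hyperplane $w(R)=0$. Hence it is Fredholm, and its Morse index and nullity add up to at most one. By~\eqref{final} it is coercive at $\delta_c=\delta_*$. When $h$ is analytic, the solution of the Fuchsian system in Proposition~\ref{family} is analytic in $(t,\delta_c)$, by the Briot--Bouquet theorem. So $\Q_\ell$, pulled back to $B$, is analytic in $\delta_c$, and it degenerates only on a discrete set.

For $\delta_c>\delta_*$, the proof of Theorem~\ref{main}(a) shows that $\Q_\ell$ has index one for all large $\ell$, locally uniformly in $\delta_c$. Thus the number of even $\ell\ge2$ for which the index is zero is finite, and it is locally constant outside a discrete subset of $(\delta_*,\bar\delta)$. It tends to infinity as $\delta_c\downarrow\delta_*$, since each $\Q_\ell$ is coercive near $\delta_*$. Consequently there is a sequence $\delta_i\downarrow\delta_*$ such that this number takes different values on the two sides of each $\delta_i$.

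Fix $i$, and write~\eqref{static} as $\mathcal F(u,G)=0$, where $\mathcal F$ maps a neighborhood of $u_*$ in $C^{2,1/2}(\overline B)$ into $C^{0,1/2}(\overline B)\times C^{1,1/2}(\partial B)$. This map is the gradient of $E$ for the pairing given by integration over $B$ and $\partial B$. It is smooth, and the derivative of its gravitational part is compact. Indeed, that part and all its derivatives in $u$ are integrals of kernels which are $O(|X-X'|^{-2})$, with $X$-gradient $O(|X-X'|^{-3})$, and so they are bounded in $C^{0,3/4}$.

The linearized operator is strongly elliptic, because $W-\frac{\mu\kappa_1}{2}|F|^2$ is polyconvex. It also satisfies the complementing condition. To see this, freeze the coefficients at the surface. The decaying antiplane solutions have energy density $\alpha(\partial_\varrho N)^2+\beta N^2$ and non-zero traction. The decaying in-plane solutions are those of~\eqref{ode}, and their traction is $(Z_1U_0+Z_2V_0,\,Z_2U_0+Z_3V_0)$. By~\eqref{det} this vanishes only for the zero solution, since $\Bi\ne0$. By~\cite{ADN} the linearized operator is thus Fredholm and, being symmetric, has as its range the annihilator of its kernel. At $\delta_c=\delta_i$ the kernel $\mathcal Z$ is spanned by the null fields of finitely many $\Q_\ell$ with $\ell\ge2$.

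The Lyapunov--Schmidt reduction now gives a smooth function of $(v,\delta_c)$, for small $v\in\mathcal Z$ and $\delta_c$ near $\delta_i$. Its critical points in $v$ correspond to the solutions of~\eqref{static} in our symmetry class near the ball, and $v=0$ corresponds to the ball itself. The Hessian at $v=0$ is the Schur complement of $\Q$, and it is diagonal in $\ell$. Each of the finitely many $\Q_\ell$ in question is coercive on the complement of its null field, so the corresponding diagonal entry has the same index and nullity as $\Q_\ell$. Hence $v=0$ is non-degenerate for $\delta_c\neq\delta_i$, with different Morse indices on the two sides of $\delta_i$.

A change of Morse index along a branch of critical points forces bifurcation~\cite[Thm.~8.9]{MW}. Therefore critical points with $v\ne0$ accumulate at $(0,\delta_i)$. The corresponding solutions have non-zero components of degree $\ell\ge2$, so they are not radial. In our symmetry class, and near $u_*$, every spherically symmetric map is radial. This completes the proof of Theorem~\ref{had}. \qed

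\end{document}
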